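\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{titlepage}
\begin{center}
{\Large Gapped and Gapless Flows from the $\widehat{U(1)}\times\widehat{SU(m)}_{1}$ Theory}
\vskip 0.15in
{\Large to the $c=m$ $W_{1+\infty}$ Minimal Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .4in
\begin{abstract}
The $W_{1+\infty}$ minimal models of the hierarchical Hall edge are obtained from the $\widehat{U(1)}\times\widehat{SU(m)}_{1}$ theory by an interaction that lifts all states but one in each $SU(m)$ multiplet. We classify the charge-conserving interactions of this kind that are quadratic in the zero modes. For each of them and for every $m$, we prove upper and lower bounds of the same order on the energy of the lowest lifted state. For the Hamiltonian proposed in the literature, this energy vanishes on a large edge whenever $m\geq4$. It scales with the radius as $R^{-z}$, where $z=(k-1)/(k+1)$ and $k=\lceil\log_2(m-1)\rceil$. The minimal model is still the infra-red fixed point, but at any fixed temperature its statistical weight tends to zero as $R\to\infty$. We show that the gap stays open if and only if every positive root is a sum of at most two roots present in the interaction. This gives gapped Hamiltonians for all $m$, with a number of terms of the optimal order $m\log m$.
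\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

An incompressible Hall fluid is gapless only along its boundary, where its dynamics is that of a chiral conformal field theory \cite{wen}. For the Jain plateaus \cite{jain},
\begin{equation}
\nu=\frac{m}{mp+1}\;,\qquad m=2,3,\dots,\quad p=2,4,\dots,
\end{equation}
we consider two candidates for this theory. One is the Abelian theory of $m$ chiral bosons, with symmetry $\widehat{U(1)}\times\widehat{SU(m)}_1$ \cite{abe}. The other is the $c=m$ $W_{1+\infty}$ minimal model \cite{ctz}. The states of the former fill $SU(m)$ multiplets, and the latter keeps one state from each. The corresponding decomposition of characters was checked for $m\leq5$ in Ref.~\cite{huerta}. It holds for all $m$ by the duality of Ref.~\cite{fkrw}, and we take it as known.

The dynamical relation between the two theories is less well understood. For $c=2,3$, Cappelli and Zemba \cite{cz} imposed the reduction by a relevant, non-local interaction with coupling $\gamma$. Huerta \cite{huerta} extended it to all $m$ in the form
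\begin{equation}
\Delta H=\gamma\sum_{i=1}^{m-1}F_{\alpha_i}E_{\alpha_i}\;,\label{simple}
\end{equation}
where $E_{\alpha_i}$ and $F_{\alpha_i}$ are the raising and lowering zero modes of the simple roots. In any one multiplet, the unwanted states receive energies proportional to $\gamma$. There are infinitely many multiplets, however, and the constant of proportionality was not estimated. The minimal models have since been applied to thermal transport \cite{chz} and Coulomb blockade \cite{cgz}, but we know of no such estimate for general $m$.

The aim of this paper is to determine how well the projection works, for (\ref{simple}) and for every other charge-conserving quadratic interaction that performs it. Each of these is a positive combination of the $F_\alpha E_\alpha$ over a set $S$ of positive roots. Let $k\geq0$ be the least integer such that every positive root is a sum of at most $2^k$ elements of $S$. On an edge of radius $R$ with neutral velocity $v$, we prove that the lowest state outside the minimal model has energy
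\begin{equation}
\Delta(R)\asymp\gamma\left(\frac{v}{\gamma R}\right)^{z}\quad(\gamma R\geq v)\;,\qquad
z=\begin{cases}0\;,&k=0,1\;,\\[1mm] \dfrac{k-1}{k+1}\;,&k\geq2\;.\end{cases}\label{main}
\end{equation}
The sign $\asymp$ means that the ratio of the two sides lies between positive constants, which depend only on $m$ and on the dimensionless coefficients of the interaction.

For (\ref{simple}) one has $k=\lceil\log_2(m-1)\rceil$. This Hamiltonian is therefore gapped for $c=2,3$, and for no larger $c$. We also prove that, at fixed temperature and $R\to\infty$, the probability of finding the edge in the minimal model tends to zero for $k\geq2$. For $k\leq1$ it stays close to one at temperatures well below $\gamma$.

The threshold between $k=1$ and $k=2$ has an analogue in Kohn's work on sums of squares of complex vector fields \cite{kohn}. These are subelliptic when first brackets suffice to span the tangent space, and can lose derivatives otherwise. The logarithm in $k$ comes from the reversible pebble game \cite{ltv}, as explained in section 3.

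Section 2 recalls the Hilbert spaces and shows the closing of the gap in an exact $c=4$ example. Section 3 classifies the interactions and bounds their gap in the $SU(m)$ multiplets. Section 4 derives (\ref{main}), the behaviour at finite temperature, and the gapped Hamiltonians.

\section{The $c=2$ and $c=4$ cases: Minimal models and the gap in a multiplet}

We write the zero modes of the $SU(m)$ currents as $E_{ab}$, with
\begin{equation}
[E_{ab},E_{a'b'}]=\delta_{ba'}E_{ab'}-\delta_{b'a}E_{a'b}\;,\qquad E_{ab}^\dagger=E_{ba}\;.
\end{equation}
A positive root is a pair $\alpha=(a,b)$ with $1\leq a<b\leq m$, and we set $E_\alpha=E_{ab}$, $F_\alpha=E_{ba}$. There are $N=m(m-1)/2$ positive roots, normalized by $|\alpha|^2=2$. Their half-sum is $\rho$, the simple ones are $\alpha_i=(i,i+1)$, and the highest is $\theta=(1,m)$.

The multiplet $V_\Lambda$ has a unit highest weight vector $|\Lambda\rangle$ and labels $l_i=\Lambda\cdot\alpha_i$. We measure its size by
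\begin{equation}
\ell=\Lambda\cdot\theta=l_1+\dots+l_{m-1}\;,\qquad |\Lambda|^2\geq\ell^2/2\;.
\end{equation}

At fixed electric charge, the Hilbert space of the Abelian theory is the product of a charged Fock space and one $\widehat{SU(m)}_1$ representation $\mathcal H_\sigma$, of $m$-ality $\sigma\in\{0,\dots,m-1\}$. The charged factor is common to both theories and is not affected by the interaction, so we drop it. The neutral factor has the orthogonal decomposition \cite{fkrw}
\begin{equation}
\mathcal H_\sigma=\bigoplus_{\Lambda\in P^+_\sigma}V_\Lambda\otimes W_\Lambda\;,\qquad
\mathrm{Tr}_{W_\Lambda}\,q^{L_0}=q^{|\Lambda|^2/2}\,
\frac{\prod_{\alpha>0}\left(1-q^{(\Lambda+\rho)\cdot\alpha}\right)}{\prod_{n\geq1}(1-q^n)^{m-1}}\;.\label{dec}
\end{equation}
Here $P_\sigma^+$ is the set of dominant weights of $m$-ality $\sigma$, and the $W_\Lambda$ are the degenerate $\mathcal W_m$ representations. The zero modes act on $V_\Lambda$ and $L_0$ acts on $W_\Lambda$. The minimal model is the subspace
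\begin{equation}
\mathcal M_\sigma=\bigoplus_{\Lambda\in P_\sigma^+}|\Lambda\rangle\otimes W_\Lambda\;.
\end{equation}
Refs.~\cite{huerta,cz} keep the lowest weight state instead. The two choices differ by a global $SU(m)$ rotation.

We study the Hamiltonians
\begin{equation}
H=\frac vR\,L_0+\gamma K\;,\qquad\gamma>0\;,\label{ham}
\end{equation}
where $K\geq0$ is built from the zero modes and has kernel $\mathcal M_\sigma$. For $\Lambda\neq0$, let $\delta(\Lambda)$ be the least non-zero eigenvalue of $K$ on $V_\Lambda$. By (\ref{dec}), the least eigenvalue of $H$ on the orthogonal complement of $\mathcal M_\sigma$ is
\begin{equation}
\Delta(R)=\min_{0\neq\Lambda\in P^+_\sigma}\left[\frac{v|\Lambda|^2}{2R}+\gamma\,\delta(\Lambda)\right].\label{Delta}
\end{equation}
We call the flow \emph{gapped} if $\Delta(R)$ stays away from zero as $R\to\infty$. The minimal model itself is of course gapless.

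For $c=2$ \cite{cz}, the operator $K=J_0^-J_0^+$ has eigenvalues $s(s+1)-s_3(s_3+1)$ in the multiplet of isospin $s$. Hence $\delta=2s\geq1$, and the flow is gapped.

For $c=4$ the interaction (\ref{simple}) behaves differently. The multiplet $\Lambda=(l,0,l)$ consists of the polynomials of bidegree $(l,l)$ in $x,y\in\mathbb C^4$, modulo multiples of $\sum_ax_ay_a$. The generators are $E_{ab}=x_a\partial_{x_b}-y_b\partial_{y_a}$. The states $u_a=(x_1y_4)^{l-1}x_ay_a$ have weight $\Lambda-\theta$ and obey the single relation $\sum_au_a=0$. Differentiating, we find
\begin{align}
K\sum_a\xi_au_a={}&(\xi_2-\xi_1)(lu_2-u_1)+(\xi_3-\xi_2)(u_3-u_2)\nonumber\\
&+(\xi_4-\xi_3)(u_4-lu_3)\;.
\end{align}
The span of $u_4-u_1$ and $u_3-u_2$ is invariant, and on it $K$ is the matrix
$\left(\begin{smallmatrix}1&-1\\-l&l+2\end{smallmatrix}\right)$. Its smaller eigenvalue is
\begin{equation}
\frac{l+3-\sqrt{(l+3)^2-8}}{2}=\frac2l+O(l^{-2})\;.\label{c4}
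\end{equation}
Large multiplets thus contain unwanted states that are hardly lifted at all.

\section{$c=m$ Hamiltonians and the gap in the $SU(m)$ multiplets}

We first list the possible interactions. We then bound $\delta(\Lambda)$ from below, and construct states that attain the bound up to a constant. The letter $C$ denotes positive constants independent of $\Lambda$, $R$, $v$, $\gamma$ and the temperature.

\medskip
\emph{-The projecting interactions.}
Let $K$ be at most quadratic in the zero modes, and let it conserve the Abelian charges, that is, commute with the Cartan generators. It can be ordered as $\sum_{\alpha>0}g_\alpha F_\alpha E_\alpha$ plus a polynomial in the Cartan generators. Suppose that $K\geq0$ and $\ker K=\mathcal M_\sigma$. The polynomial then vanishes on all of $P_\sigma^+$, and so vanishes identically.

Consider next the state $F_\alpha|\Lambda\rangle$, of squared norm $\Lambda\cdot\alpha$. The operator $E_\alpha$ sends it to $(\Lambda\cdot\alpha)|\Lambda\rangle$. For $\beta\neq\alpha$, $E_\beta$ sends it to zero or to $\pm F_{\alpha-\beta}|\Lambda\rangle$, whose norm is no larger. The mean value of $K$ in this state is therefore $g_\alpha\,\Lambda\cdot\alpha+O(1)$, which forces $g_\alpha\geq0$. For $\alpha=\alpha_i$ the state is an eigenvector with eigenvalue $g_{\alpha_i}l_i$, which forces $g_{\alpha_i}>0$.

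Conversely, a vector annihilated by all the $E_{\alpha_i}$ is of highest weight. The projecting interactions are thus exactly
\begin{equation}
K=\sum_{\alpha\in S}g_\alpha F_\alpha E_\alpha\;,\qquad g_\alpha>0\;,\qquad S\supseteq\{\alpha_1,\dots,\alpha_{m-1}\}\;.\label{K}
\end{equation}

We regard each root $(a,b)\in S$ as an arrow $a\to b$. For $a\leq b$, let $d(a,b)$ be the least number of arrows leading from $a$ to $b$. It is finite and obeys the triangle inequality. The integer of the Introduction is
\begin{equation}
k=\Big\lceil\log_2\max_{a<b}d(a,b)\Big\rceil\;.\label{k}
\end{equation}

One member of the family is diagonal. By the usual expression for the quadratic Casimir, the operator $D=\sum_{\alpha>0}F_\alpha E_\alpha$ acts on the states of weight $\mu$ in $V_\Lambda$ as the number
\begin{equation}
D(\mu)=\frac{|\Lambda+\rho|^2-|\mu+\rho|^2}{2}=\frac{|\Lambda|^2-|\mu|^2}{2}+\rho\cdot(\Lambda-\mu)\;.\label{D}
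\end{equation}
In particular $D(\mu)\geq1$ for $\mu\neq\Lambda$.

\medskip
\emph{-Lower bound.}
Let $\psi\in V_\Lambda$ be a unit vector of weight $\mu\neq\Lambda$. For $a<b<e$, put $X=E_{ab}$, $Y=E_{be}$ and $Z=[X,Y]=E_{ae}$. We estimate $\|Z\psi\|$ in two ways.

For the first, note that every positive root satisfies
\[
-\mu\cdot\alpha=\|E_\alpha\psi\|^2-\|F_\alpha\psi\|^2\leq D(\mu)\;.
\]
Hence $D(\mu+\alpha)=D(\mu)-(\mu+\rho)\cdot\alpha-1\leq2D(\mu)$. Since $X^\dagger X\leq D$, we get $\|XY\psi\|^2\leq2D(\mu)\|Y\psi\|^2$, and likewise with $X$ and $Y$ exchanged. Therefore
\begin{equation}
\|Z\psi\|^2\leq4D(\mu)\left(\|X\psi\|^2+\|Y\psi\|^2\right).\label{first}
\end{equation}

For the second, note that the $SU(2)$ subalgebra of any root acts on $V_\Lambda$ with isospins at most $\ell/2$. The operator norms of $Z$ and $[X,X^\dagger]$ are thus at most $\ell$. Since $Z$ commutes with $X$,
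\[
\|X^\dagger Z\psi\|^2=\|ZX\psi\|^2+\langle Z\psi,[X,X^\dagger]Z\psi\rangle\leq\ell^2\|X\psi\|^2+\ell\|Z\psi\|^2\;,
\]
and the same holds for $Y$. It follows that
\begin{align*}
\|Z\psi\|^2&=\langle X^\dagger Z\psi,Y\psi\rangle-\langle Y^\dagger Z\psi,X\psi\rangle\\
&\leq2\ell\,\|X\psi\|\,\|Y\psi\|+\sqrt\ell\,\|Z\psi\|\left(\|X\psi\|+\|Y\psi\|\right)\\
&\leq2\ell\left(\|X\psi\|^2+\|Y\psi\|^2\right)+\tfrac12\|Z\psi\|^2\;.
\end{align*}
So (\ref{first}) also holds with $\ell$ in place of $D(\mu)$, and hence with $M=\min(\ell,D(\mu))\geq1$.

Every positive root $\beta$ is a path of at most $2^k$ arrows. We cut the path in halves, apply this inequality, and repeat at most $k$ times. The result is
\[
\|E_\beta\psi\|^2\leq(4M)^k\sum_{\alpha\in S}\|E_\alpha\psi\|^2\;.
\]
The sum of the left side over $\beta$ is $D(\mu)$. As $K$ preserves weights, on every weight space with $\mu\neq\Lambda$ we have
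\begin{equation}
K\;\geq\;\kappa\,\frac{D(\mu)}{\min(\ell,D(\mu))^k}\;,\qquad\kappa=\frac{\min_{\alpha\in S}g_\alpha}{4^kN}\;.\label{op}
\end{equation}
Using $D(\mu)\geq M$ and $1\leq M\leq\ell$, we conclude that for all $\Lambda\neq0$
\begin{equation}
\delta(\Lambda)\geq\kappa\quad(k=0)\;,\qquad\qquad\delta(\Lambda)\geq\kappa\,\ell^{\,1-k}\quad(k\geq1)\;.\label{lower}
\end{equation}

\medskip
\emph{-Norms near the highest weight.}
We call $\Lambda$ \emph{balanced} if $\max_il_i\leq2\min_il_i$. For such weights, $\Lambda\cdot\alpha\asymp\ell$ for every $\alpha>0$. We need the familiar fact that the top of a large multiplet looks like a Fock space; it amounts to the leading behaviour of the Shapovalov form \cite{shap}.

Let $U$ be the enveloping algebra of the raising operators, and $U_\eta$ its part of a fixed weight $\eta$. A basis of $U_\eta$ is given by the monomials $E^{\mathbf n}=\prod_\alpha E_\alpha^{n_\alpha}$ with $\sum n_\alpha\alpha=\eta$, where the roots $(a,b)$ are ordered lexicographically from left to right. We write $|\mathbf n|=\sum n_\alpha$ for the degree. Any product of $r$ raising operators is a combination of ordered monomials of degree at most $r$.

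On states whose weight is at a bounded distance from $\Lambda$, (\ref{D}) gives $D=O(\ell)$. On these states the operators $B_\alpha=E_\alpha/\sqrt\ell$ and their adjoints are therefore uniformly bounded, and
\[
[B_\alpha,B_\beta^\dagger]=\delta_{\alpha\beta}\,\frac{\Lambda\cdot\alpha}{\ell}+O(\ell^{-1/2})\;.
\]
The vectors $\phi_{\mathbf n}=\ell^{-|\mathbf n|/2}(E^{\mathbf n})^\dagger|\Lambda\rangle$ span the weight space $\Lambda-\eta$. Commuting the $B_\alpha$ to the right, we obtain
\[
\langle\phi_{\mathbf n},\phi_{\mathbf n'}\rangle=\delta_{\mathbf n\mathbf n'}\prod_\alpha n_\alpha!\left(\frac{\Lambda\cdot\alpha}{\ell}\right)^{n_\alpha}+O(\ell^{-1/2})\;.
\]
For balanced $\Lambda$ and large $\ell$, this matrix and its inverse are uniformly bounded. Every linear functional $f$ on $U_\eta$ then determines a unique state $\psi_f$ of weight $\Lambda-\eta$, with
\begin{equation}
\langle\Lambda|u|\psi_f\rangle=f(u)\;,\qquad\|\psi_f\|^2\asymp\sum_{\mathbf n}\ell^{-|\mathbf n|}\,|f(E^{\mathbf n})|^2\;.\label{norm}
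\end{equation}
The constants here also depend on $\eta$. The state $E_\alpha\psi_f$ corresponds to the functional $u\mapsto f(uE_\alpha)$ on $U_{\eta-\alpha}$, and vanishes if $U_{\eta-\alpha}=0$.

\medskip
\emph{-Construction of a functional.}
Let $k\geq1$. By (\ref{k}), there is a root $\beta=(i,j)$ with $d(i,j)>2^{k-1}$. In view of (\ref{norm}), a state of low energy is given by a functional on $U_\beta$ such that
\begin{equation}
f(E_\beta)=1\;,\qquad f(uE_\alpha)=0\quad\text{for }\alpha\in S,\ \deg u\leq k-1\;.\label{f}
\end{equation}
The ordered monomials of $U_\beta$ are indexed by the subsets $A=\{a_1<\dots<a_r\}$ of $\{i+1,\dots,j-1\}$:
\[
E_A=E_{ia_1}E_{a_1a_2}\cdots E_{a_rj}\;,\qquad E_\emptyset=E_\beta\;.
\]

Give the point $i$ the label $\lambda(i)=k-1$. We call $A$ \emph{admissible} if its points can be given distinct labels $\lambda\in\{0,\dots,k-2\}$, and each $b\in A$ can be assigned a \emph{parent} $b'\in A\cup\{i\}$, in such a way that
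\begin{equation}
b'<b\;,\qquad\lambda(b')>\lambda(b)\;,\qquad d(b',b)\leq2^{\lambda(b)}\;.\label{adm}
\end{equation}
The empty set is admissible. We define $f(E_A)=1$ for admissible $A$, and $f(E_A)=0$ otherwise.

When $S$ contains only the simple roots, (\ref{adm}) is the criterion of Li, Tromp and Vit\'anyi for the reachable configurations of Bennett's reversible pebble game \cite{ltv}. The use of reachable configurations to define a linear functional is borrowed from degree bounds for Nullstellensatz proofs \cite{ns}. We need the following two properties for general $S$, and prove them directly.

\smallskip
(a) \emph{If $A$ is admissible and $a\in A\cup\{i\}$, then $d(i,a)\leq2^{k-1}-1$.}

Indeed, the labels along the chain of parents from $a$ to $i$ are distinct, so the distance is at most $\sum_{r=0}^{k-2}2^r$.

\smallskip
(b) \emph{Let $|A|\leq k-1$, $b\in A$, $a\in A\cup\{i\}$ and $(a,b)\in S$. Then $A$ is admissible if and only if $A\setminus\{b\}$ is.}

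Suppose first that $A\setminus\{b\}$ is admissible. It has at most $k-2$ points, so we can raise their labels, keeping their order, until the label $0$ is free. This preserves (\ref{adm}). We then give $b$ the label $0$ and the parent $a$.

Suppose next that $A$ is admissible, and choose labels and parents with $\lambda(b)$ as small as possible. We claim that every child of $b$ has a label smaller than $\lambda(a)$. If not, let $e$ be the child with the largest label, so that $\lambda(a)<\lambda(e)<\lambda(b)$. The chain of parents from $a$ to $i$ lies to the left of $b$, and so contains neither $b$ nor $e$. Let $a'$ be its first point with label above $\lambda(e)$, and $a''$ its first point with label above $\lambda(b)$. The labels along the chain are distinct and differ from $\lambda(e)$ and $\lambda(b)$. Hence
\begin{align*}
d(a',b)&\leq\left(2^{\lambda(e)}-1\right)+1=2^{\lambda(e)}\;,\\
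d(a'',e)&\leq\left(2^{\lambda(b)}-1-2^{\lambda(e)}\right)+1+2^{\lambda(e)}=2^{\lambda(b)}\;.
\end{align*}
We may therefore exchange the labels of $b$ and $e$, taking $a'$ as the parent of $b$ and $a''$ as the parent of $e$. The remaining children of $b$, and those of $e$, have labels below the old $\lambda(e)$, so (\ref{adm}) still holds for them. The label of $b$ has decreased, which is a contradiction. This proves the claim.

Now delete $b$, raise by one all labels smaller than $\lambda(b)$, and make $a$ the parent of the children of $b$. The labels remain distinct and in the same order. Each such child $e$ has a label below that of $a$ by the claim, and $d(a,e)\leq1+2^{\lambda(e)}\leq2^{\lambda(e)+1}$ in terms of its old label. Thus $A\setminus\{b\}$ is admissible, and (b) follows.

\smallskip
We can now verify (\ref{f}). Let $\alpha=(a,b)\in S$, and let $u$ be an ordered monomial of weight $\beta-\alpha$ and degree at most $k-1$. Then $i\leq a<b\leq j$, and $u$ is the product along an increasing sequence from $i$ to $a$, times the product along one from $b$ to $j$. Let $A$ be the set of points of these sequences other than $i$ and $j$, so that $|A|=\deg u$.

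If $b=j$, then $uE_\alpha=E_A$. This set is not admissible, because (a) would give $d(i,j)\leq2^{k-1}$. If $b<j$, then $E_{ab}$ commutes with all factors of the second product except the first, $E_{be}$, for which $E_{be}E_{ab}=E_{ab}E_{be}-E_{ae}$. Hence
\[
uE_\alpha=E_A-E_{A\setminus\{b\}}\;,
\]
and $f$ vanishes on this by (b). This establishes (\ref{f}).

\medskip
\emph{-Upper bound.}
At finite temperature we shall need many states of low energy, so we build one of weight $\Lambda-s\beta$ for each $s=1,2,\dots$. Extend $f$ by zero to the other weights of $U$. Let $f_s$ be the composition of $f^{\otimes s}$ with the coproduct $U\to U^{\otimes s}$. Explicitly, one evaluates $f_s$ on a product of raising operators by distributing the factors among $s$ slots in all ways, keeping their order, and applying $f$ to each slot. In particular $f_s(E_\beta^s)=s!$.

In a non-zero term of $f_s(uE_\alpha)$ with $\alpha\in S$, the slot containing the last factor $E_\alpha$ must receive at least $k$ factors of $u$, by (\ref{f}). Each other slot must receive at least one. Hence $f_s(uE_\alpha)=0$ for $\deg u<k+s-1$. By (\ref{norm}), the state $\psi_s=\psi_{f_s}$ satisfies
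\[
\|\psi_s\|^2\geq C_s^{-1}\,\ell^{-s}\;,\qquad\|E_\alpha\psi_s\|^2\leq C_s\,\ell^{-(k+s-1)}\quad(\alpha\in S)\;.
\]
The $\psi_s$ have different weights, so they are orthogonal to each other and to $|\Lambda\rangle$. For each fixed $s$ and all balanced $\Lambda$ with $\ell$ large enough, we find, with a new constant $C_s$,
\begin{equation}
\frac{\langle\psi_s,K\psi_s\rangle}{\langle\psi_s,\psi_s\rangle}\leq C_s\,\ell^{\,1-k}\;.\label{soft}
\end{equation}
We conclude that the exponent in (\ref{lower}) is exact. For every interaction (\ref{K}) with $k\geq1$,
\begin{equation}
\delta(\Lambda)\asymp\ell^{\,1-k}\qquad\text{for balanced }\Lambda\neq0\;.\label{sharp}
\end{equation}
For $m=4$ and the simple roots, $k=2$, and this is the same power as in (\ref{c4}).

\section{$c=m$ $W_{1+\infty}$ minimal models at finite size and finite temperature}

We now return to the Hamiltonian (\ref{ham}), whose dimensionless coupling is $x=\gamma R/v$.

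\medskip
\emph{-Finite size.}
Let $x\geq1$. For $k\leq1$, (\ref{Delta}) and (\ref{lower}) give $\Delta\geq\kappa\gamma$, and any fixed non-trivial multiplet gives $\Delta\leq C\gamma$.

For $k\geq2$ they give
\[
\frac\Delta\gamma\geq\min_{\ell\geq1}\left[\frac{\ell^2}{4x}+\kappa\,\ell^{\,1-k}\right].
\]
With $z=(k-1)/(k+1)$, the first term is at least $x^{-z}/4$ if $\ell\geq x^{1/(k+1)}$. Otherwise the second term is at least $\kappa x^{-z}$.

For the opposite inequality, take $\Lambda=2n\rho+\Lambda^\sigma$, where $\Lambda^\sigma$ is the $\sigma$-th fundamental weight ($\Lambda^0=0$) and $n=\lceil x^{1/(k+1)}\rceil$. This weight is balanced and belongs to $P_\sigma^+$. By (\ref{sharp}), both terms of (\ref{Delta}) are at most $C\gamma x^{-z}$. This proves (\ref{main}) in every sector $\sigma$.

For the interaction (\ref{simple}), $d(a,b)=b-a$, and the exponents are:
\begin{center}
\begin{tabular}{c|ccccc}
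$m$&$2$&$3$&$4,5$&$6,\dots,9$&$10,\dots,17$\\\hline
$k$&$0$&$1$&$2$&$3$&$4$\\
$z$&$0$&$0$&$1/3$&$1/2$&$3/5$
\end{tabular}
\end{center}

In units of $v/R$, the spectrum of $H$ coincides exactly with that of the minimal model below the level $R\Delta/v\asymp x^{1-z}$. Since $z<1$, this level diverges as $x\to\infty$. This confirms the infra-red fixed point of Ref.~\cite{huerta} and gives the rate of approach. For $k\geq1$, removing all unwanted states below a large level $L$ requires a coupling of order $x\asymp L^{(k+1)/2}$.

\medskip
\emph{-Finite temperature.}
The probability that the edge is in the minimal model at temperature $T$ is
\[
\mathcal P=\frac{\mathrm{Tr}_{\mathcal M_\sigma}\,e^{-H/T}}{\mathrm{Tr}_{\mathcal H_\sigma}\,e^{-H/T}}\;.
\]
Put $t=v/(RT)$ and $\zeta=\gamma/T$. A large edge at fixed $T$ and $\gamma$ corresponds to $t\to0$ at fixed $\zeta$. By (\ref{dec}),
\begin{equation}
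\frac1{\mathcal P}=\frac{\sum_\Lambda w_\Lambda\,\tau_\Lambda}{\sum_\Lambda w_\Lambda}\;,\label{P}
\end{equation}
where the sums run over $P^+_\sigma$ and
\[
\tau_\Lambda=\mathrm{Tr}_{V_\Lambda}e^{-\zeta K}\geq1\;,\qquad w_\Lambda=e^{-t|\Lambda|^2/2}\prod_{\alpha>0}\left(1-e^{-t(\Lambda+\rho)\cdot\alpha}\right).
\]

We need two estimates. The first concerns $w_\Lambda$. There are $O((\ell+1)^{m-2})$ dominant weights with given $\ell$. Hence, for $t\leq1$,
\begin{equation}
w_\Lambda\leq t^Ne^{-t\ell^2/4}\prod_{\alpha>0}(\Lambda+\rho)\cdot\alpha\;,\qquad
t^N\sum_\Lambda(\ell+1)^Ne^{-t\ell^2/4}\leq C\,t^{(N-m+1)/2}\;.\label{w}
\end{equation}
For small $t$, the box $t^{-1/2}\leq l_i\leq2t^{-1/2}$ contains of order $t^{-(m-1)/2}$ points of $P_\sigma^+$. They are all balanced and have $w_\Lambda\asymp t^{N/2}$. Therefore
\begin{equation}
\sum_\Lambda w_\Lambda\asymp t^{(N-m+1)/2}\;,\label{sumw}
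\end{equation}
and the box carries at least a fixed fraction $\epsilon>0$ of this sum.

The second estimate concerns the trace of $e^{-yD}$ for $y>0$. Let $\mu^+=\Lambda-\eta$ be the dominant weight in the Weyl orbit of $\mu$. By (\ref{D}),
\begin{equation}
D(\mu)\geq D(\mu^+)=\tfrac12(\Lambda+\mu^++2\rho)\cdot\eta\geq\tfrac12(\Lambda+\rho)\cdot\eta\;.\label{Dplus}
\end{equation}
The orbit has at most $m!$ points, and the multiplicity of each is at most $\dim U_\eta$. Summing over $\eta$ and using $(1-e^{-r})^{-1}\leq1+1/r$, we obtain
\begin{equation}
\mathrm{Tr}_{V_\Lambda}e^{-yD}\leq m!\prod_{\alpha>0}\left(1+\frac{2}{y\,(\Lambda+\rho)\cdot\alpha}\right).\label{trace}
\end{equation}
The interactions now fall into three types.

\medskip
\emph{-Type I: $k=0$.}
Let $l_{\min}=\min_il_i$. We have $D(\mu)\geq l_{\min}/2$ for all $\mu\neq\Lambda$. If $\mu^+\neq\Lambda$, this follows from (\ref{Dplus}). If $\mu^+=\Lambda$, then $\mu$ is a permutation of the $m$ components of $\Lambda$. If they first differ at position $i$, the coefficient of $\alpha_i$ in $\Lambda-\mu$ is at least $l_i$, and (\ref{D}) gives $D(\mu)\geq l_i$.

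By (\ref{op}), $K\geq\kappa D\geq\kappa l_{\min}/4+\kappa D/2$ away from $|\Lambda\rangle$. Then (\ref{trace}) gives
\[
\tau_\Lambda-1\leq m!\left(1+\frac4{\zeta\kappa}\right)^Ne^{-\zeta\kappa l_{\min}/4}\;.
\]
The weights with $l_{\min}$ below any fixed bound lie on finitely many hyperplanes. Their share of the sum (\ref{sumw}) is therefore $O(t^{1/2})$, by the counting used in (\ref{w}). Hence
\begin{equation}
\lim_{R\to\infty}\mathcal P=1\qquad\text{for all }\gamma,T>0\;.
\end{equation}

\emph{-Type II: $k=1$.}
Now (\ref{op}) gives $K\geq\kappa\max(1,D/\ell)\geq\frac\kappa2(1+D/\ell)$ away from $|\Lambda\rangle$. For $\Lambda\neq0$, (\ref{trace}) then yields
\[
\tau_\Lambda-1\leq m!\,e^{-\zeta\kappa/2}\prod_{\alpha>0}\left(1+\frac{4\ell}{\zeta\kappa\,(\Lambda+\rho)\cdot\alpha}\right).
\]
The denominators cancel against the product in (\ref{w}). For $\zeta\geq1$ this leaves
\[
w_\Lambda(\tau_\Lambda-1)\leq C\,e^{-\zeta\kappa/2}\,t^N(\ell+1)^Ne^{-t\ell^2/4}\;.
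\]
In the other direction, the state $\psi_1$ of (\ref{soft}) and Jensen's inequality give $\tau_\Lambda-1\geq e^{-C_1\zeta}$ in the box. For $T\leq\gamma$ and all sufficiently large $RT/v$, we conclude that
\begin{equation}
\epsilon\,e^{-C_1\gamma/T}\;\leq\;\frac1{\mathcal P}-1\;\leq\;C\,e^{-\kappa\gamma/(2T)}\;.
\end{equation}
The unwanted states are thermally activated, uniformly in the size of the sample.

\medskip
\emph{-Type III: $k\geq2$.}
Fix an integer $n$. By (\ref{soft}) and Jensen's inequality, in the box and for small $t$,
\[
\tau_\Lambda\geq\sum_{s=1}^n\exp\left(-\zeta C_s\,\ell^{\,1-k}\right).
\]
The right side tends to $n$ uniformly in the box as $t\to0$. By (\ref{P}), $\liminf1/\mathcal P\geq\epsilon n$. Since $n$ is arbitrary,
\begin{equation}
\lim_{R\to\infty}\mathcal P=0\qquad\text{for all }\gamma,T>0\;.
\end{equation}
At fixed $R$ and $T$, on the other hand, $\mathcal P\to1$ as $\gamma\to\infty$ by dominated convergence. The two limits do not commute. This is the case of the interaction (\ref{simple}) for every $m\geq4$.

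\medskip
\emph{-The gapped Hamiltonians.}
By (\ref{main}), the flow is gapped if and only if $d(a,b)\leq2$ for all $a<b$. The simplest choice is $K=D$, which is of type I. Its spectrum is explicit for every $\gamma$, by (\ref{dec}) and (\ref{D}), and $\Delta(R)\geq\gamma$ for all $m$ and $R$.

Far fewer terms are enough. For $m=4$ it suffices to add the root $(1,4)$ to (\ref{simple}), and for $m=5$ the roots $(1,3)$ and $(3,5)$. In general, the sets with $d\leq2$ are known as 2-transitive-closure spanners of the line, and the smallest have of order $m\log m$ elements \cite{span}. We recall the argument.

Join the middle point of $\{1,\dots,m\}$ to all the others, and repeat on each side of it. This gives $d\leq2$ with at most $m\log_2m$ roots. Conversely, cut an interval into two equal halves. If $d\leq2$ and some point on the left starts no arrow across the cut, then every point on the right must end one. The cut is thus crossed by at least as many arrows as there are points in one half. Iterating on the first $2^{\lfloor\log_2m\rfloor}$ points gives $|S|\geq\frac m4\lfloor\log_2m\rfloor$.

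The least number $n_m$ of terms in a gapped interaction (\ref{K}) therefore satisfies
\begin{equation}
\frac m4\,\lfloor\log_2m\rfloor\;\leq\;n_m\;\leq\;m\log_2m\;.
\end{equation}
Like those of Refs.~\cite{huerta,cz}, these interactions are non-local along the edge, and we have not addressed their microscopic origin. Within this class, they realize every $c=m$ minimal model as the exact theory of the neutral edge states below the energy $\kappa\gamma$, whatever the size of the sample.

\end{document}
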